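\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\ov}{\overline}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]

\begin{document}

\title[Continuation along characteristic leaves]
{Boundary extensions of biholomorphisms by continuation along characteristic leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32H40, 32D15}

\begin{abstract}
We give a short proof of Zaitsev's theorem on the extension of
biholomorphic mappings to dense boundary subsets, both for analytic polyhedra
and for domains of polyhedral type in $\C^n$. The main tools are the classical
theorems of Montel and Rad\'o. The proof also lowers the required number of
characteristic decompositions from $(n+1)(n(n-1)/2+1)$ to the optimal $n+1$.
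\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\noindent In 1998, building on work of Remmert and Stein~\cite{RS},
Zaitsev~\cite{Z} showed that a biholomorphic mapping between analytic
polyhedra with enough faces in general position continues across a dense part
of the boundary. He also gave a version for domains with no boundary
smoothness. Our aim is a short, self-contained proof of both results.

Let $D\subset\C^n$ be a bounded domain and $U$ a connected open neighborhood
of $\ov D$. One calls $D$ an {\em analytic polyhedron} if it is a component of
$\{|g_1|<1,\ldots,|g_s|<1\}$ for some holomorphic functions $g_i$ on $U$.
As in \cite{Z}, the defining system is always {\em minimal}: dropping any one
condition enlarges the component. The connected components of the level sets
of $g_i$ in $D$ are the {\em leaves} of the $i$th
{\em characteristic decomposition}. We say that $f\colon D\to\C^n$
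{\em extends biholomorphically} to $x\in\partial D$ if some injective
holomorphic map on a neighborhood $V$ of $x$ agrees with $f$ on $D\cap V$.

\begin{Th}[{\cite[Theorem 1.1]{Z}}]\label{ap}
Let $D,D'\subset\C^n$ be analytic polyhedra. Assume that $D$ has at least
$n+1$ different characteristic decompositions, any $n$ of which have linearly
independent tangent hyperplanes at generic points. Then every biholomorphic
mapping $f\colon D\to D'$ extends to a biholomorphic mapping between domains
$\Omega\supset D$ and $\Omega'\supset D'$ which contain dense subsets of
$\partial D$ and $\partial D'$ respectively.
\end{Th}

The general version concerns the following class, introduced in \cite{Z}.

\begin{Def}\label{pt}
A bounded domain $D$, equal to the interior of its closure, is
{\em of polyhedral type} if it is a component of
$$g_1^{-1}(D_1)\cap\cdots\cap g_s^{-1}(D_s),$$
where the maps $g_i\colon U\to\C^{n_i}$ are holomorphic, the sets
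$D_i\subset\C^{n_i}$ are open, and no $\partial D_i$ contains a germ of a
complex-analytic set of positive dimension.
\end{Def}

Minimality is assumed, and characteristic decompositions are defined, as
before. At generic points the tangent spaces of the $i$th decomposition form
the {\em characteristic distribution} $E_i:=\ker dg_i$.
We compare decompositions and distributions at generic points. In particular,
$E_i$ and $E_j$ are counted once if they agree there. We call $E_i$
{\em maximal} if no $E_j$ strictly contains it.

\begin{Th}\label{main}
Let $D,D'\subset\C^n$ be of polyhedral type and let $f\colon D\to D'$ be
biholomorphic. Assume that
\begin{itemize}
\item[$(*)$] whichever maximal characteristic distribution of $D$ is left
out, the remaining maximal ones have zero intersection.
\end{itemize}
Then $\partial D$ has a dense subset $S$ such that $f$ extends
biholomorphically to each point of $S$ at which $D$ is locally connected.
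\end{Th}

Subspaces $P,Q\subset\C^n$ are in {\em general position} if
\begin{equation}\label{gp}
\dim(P\cap Q)=\max(0,\ \dim P+\dim Q-n).
\end{equation}
A system of subspaces is in general position \cite[Definition 4.1]{Z} if
(\ref{gp}) holds whenever $P$ and $Q$ are formed from its members by sums and
intersections, no member being used twice. We shall need only intersections.

\begin{Cor}\label{cor}
Condition $(*)$, and hence the conclusion of Theorem~{\rm\ref{main}}, holds if
the different positive-dimensional characteristic decompositions of $D$ number
at least $n+1$ and their tangent spaces are generically in general position.
\end{Cor}

This contains \cite[Theorem 1.4]{Z}, where $n>1$ and
$N(n)=(n+1)(n(n-1)/2+1)$ decompositions are required. Indeed, $N(n)\ge n+2$
and at most one decomposition has dimension zero. The bound $n+1$ was obtained
in \cite[Theorem 1.6]{Z} when all leaves are curves or all are hypersurfaces.
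It cannot be lowered in general, by the example given there: a product of $n$
Riemann maps onto domains with nowhere analytic boundary. If all leaves are
curves, however, three different decompositions already give $(*)$.

The idea is easiest to see for analytic polyhedra. Near a generic boundary
point, $D$ is given by one inequality, say $|g_1|<1$, and the leaves of $n$
other decompositions cross the boundary. For each of these there is a defining
function $g'_k$ of $D'$ such that $g'_k\circ f$ is constant on the leaves.
We extend $g'_k\circ f$ across the boundary by keeping it constant on them.
These $n$ functions $g'_k$ are generically local coordinates in the target,
so we have extended $f$ itself.

Several ingredients come from earlier work. The invariance of the
decompositions is due to Remmert and Stein \cite[Satz 14]{RS} for analytic
polyhedra (see also \cite{Ri}) and to Zaitsev \cite[Theorem 1.3]{Z} in
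general. Section~\ref{invariance} proves it by their method. The use of a leaf
that reaches the boundary, and of Rad\'o's theorem to find a generic cluster
point, is also taken from \cite[Lemmas 7.1, 7.2 and 4.2]{Z}. There a single
leaf serves to bound $df$ along a sequence. The extension then comes from a
system of differential equations for $f$, constructed by means of web theory
and rigid configurations of subspaces. We know of no other proof.

The new observation is that {\em all maximal decompositions but at most one}
cross a suitable piece of the boundary. This makes the rigid configurations,
the differential equations and the bound for $df$ unnecessary. They are
replaced by section~\ref{continuation}. The pointwise criteria
\cite[Theorems 1.2 and 1.5]{Z}, through which the original proof passes,
are neither used nor reproved. The results stated above are deduced in
section~\ref{proofs}.

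\section{Notation and boundary patches}\label{notation}

From now on $D$ and $D'$ are of polyhedral type, primes mark the data of $D'$,
and $\Delta$ is the unit disk. The closed sets $g_i^{-1}(\partial D_i)$
cover $\partial D$. A holomorphic map from a domain into $\partial D_i$ is
constant, since otherwise it would embed a small disk. By minimality no $g_i$
is constant.

For each nonempty $I\subset\{1,\ldots,s\}$ choose a largest minor of the
Jacobian matrix of $(g_i)_{i\in I}$ that is not identically zero.
Let $\psi$ be the product of these minors and put $U_0:=\{\psi\ne0\}$.
Over $U_0$ the $E_i$ and all their intersections are holomorphic vector
bundles. Hence a relation $E_j\subset E_i$ or $\bigcap_{i\in I}E_i=0$ holds on
all of $U_0$ once it holds at one point.

By the rank theorem, each point of $U_0$ has arbitrarily small neighborhoods
with coordinates $(z,w)\in\Delta^r\times\Delta^{n-r}$ in which $E_i=\{dz=0\}$.
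We call them {\em boxes} for $E_i$, and we call the sets
$\{z\}\times\Delta^{n-r}$ {\em plaques}.

Since $D$ need not be locally connected, we follow one local component
at a time. A {\em patch} $(V,C)$ consists of a domain $V\subset U$ meeting
$\partial D$ and a component $C$ of $D\cap V$. Its {\em edge}
$bC:=V\cap\partial C$ is a nonempty subset of $\partial D$.
To {\em shrink} a patch means to replace $V$ by a subdomain $V_1$ that meets
both $C$ and $V\setminus C$, and $C$ by a component $C_1$ of $C\cap V_1$.
For instance, $V_1$ may be any connected open neighborhood in $V$ of a point
of $bC$. The result is a patch with $bC_1\subset bC$, which we again denote
by $(V,C)$.

Rad\'o's theorem (see \cite{N}) says that a continuous function on an open
subset of $\C^n$ is holomorphic if it is holomorphic off its zero set.
We use it in the following form.

\begin{Lemma}\label{rado}
Let $(V,C)$ be a patch and $u\not\equiv0$ a holomorphic function on $C$.
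Then there are points $p_m\in C$ converging to a point of $bC$ with
$\inf_m|u(p_m)|>0$.
\end{Lemma}

\begin{proof}
Otherwise $u$, extended by zero, is continuous and hence holomorphic on $V$.
It vanishes on the open set $V\setminus\ov D$, which is nonempty because $V$
meets $\partial D$ and $D$ is the interior of $\ov D$. Thus $u\equiv0$.
\end{proof}

\begin{Lemma}\label{face}
Every patch can be shrunk so that, for some $i$,
\begin{equation}\label{f}
V\subset U_0\quad\text{and}\quad g_i(bC)\subset\partial D_i .
\end{equation}
These properties persist under further shrinking.
\end{Lemma}

\begin{proof}
By Lemma~\ref{rado} with $u=\psi$, the edge meets $U_0$, so we can arrange
$V\subset U_0$. The finitely many relatively closed sets
$bC\cap g_i^{-1}(\partial D_i)$ cover $bC$, so one of them has an interior
point relative to $bC$. Shrink to a small ball about that point.
The last assertion holds because $V$ and $bC$ only decrease.
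\end{proof}

\section{Invariance of characteristic distributions}\label{invariance}

\begin{Prop}\label{inv}
Let $f\colon D\to D'$ be proper and holomorphic. For every $i$ there is $k$
such that $d(g'_k\circ f)$ vanishes on $E_i$ over $D\cap U_0$.
\end{Prop}

\begin{proof}
We may assume $E_i\ne0$. Let $W$ be the component of
$U\cap\bigcap_{j\ne i}g_j^{-1}(D_j)$ containing $D$. By minimality $W\ne D$,
so $(W,D)$ is a patch. Using Lemma~\ref{face}, shrink it to a patch $(V,C)$
in which $V$ is a box for $E_i$. Since $V\subset W$ and $g_i$ is constant on
plaques, a plaque meeting $C$ satisfies all the defining conditions of $D$.
Being connected, it lies in $C$. Thus $C$, and therefore $bC$, is a union of
plaques.

Suppose that no $k$ has the required property. As $D\cap U_0$ is connected,
the identity theorem gives, for each $k$, a first $w$-derivative $u_k$ of a
component of $g'_k\circ f$ with $u_k\not\equiv0$ on $C$.
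Lemma~\ref{rado} yields points $(z_m,w_m)\in C$ tending to $(z_0,w_0)\in bC$
with
\begin{equation}\label{prod}
\inf_m\,|(u_1\cdots u_{s'})(z_m,w_m)|>0 .
\end{equation}
By Montel's theorem we may assume that $f(z_m,\cdot)$ converges locally
uniformly to a holomorphic map $\Phi\colon\Delta^{n-r}\to\ov{D'}$.
Then $u_k(z_m,w_m)$ tends to a first derivative of a component of
$g'_k\circ\Phi$ at $w_0$. By (\ref{prod}), no $g'_k\circ\Phi$ is constant.

On the other hand, $(z_m,w)\to(z_0,w)\in\partial D$ for every $w$, so $\Phi$
takes values in $\partial D'$ by properness. Hence the closed sets
$(g'_k\circ\Phi)^{-1}(\partial D'_k)$ cover $\Delta^{n-r}$, and one of them
contains a ball. The corresponding $g'_k\circ\Phi$ is constant on this ball
and therefore everywhere, a contradiction.
\end{proof}

\begin{Cor}\label{max}
If $f\colon D\to D'$ is biholomorphic, then $df$ carries the maximal
distributions of $D$ bijectively onto those of $D'$. In particular, $(*)$
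holds for $D'$ if it holds for $D$.
\end{Cor}

\begin{proof}
Identify $D$ with $D'$ by $f$. By Proposition~\ref{inv} for $f$ and $f^{-1}$,
each member of either finite family $\{E_i\}$, $\{E'_k\}$ is generically
contained in a member of the other. Two such families have the same maximal
members.
\end{proof}

\section{Continuation along the leaves}\label{continuation}

\begin{Lemma}\label{slide}
Let $(V,C)$ satisfy {\rm(\ref{f})} and let $E_j\not\subset E_i$. If $h$ is
holomorphic on $C$ and $dh$ vanishes on $E_j$, then, after shrinking the
patch, $h|_C$ extends holomorphically to $V$.
\end{Lemma}

\begin{proof}
Shrink so that $V$ is a box for $E_j$. If $C$ were a union of plaques, then
$bC$ would contain a plaque. The map $g_i$ would send this plaque into
$\partial D_i$ and so be constant on it, contrary to $E_j\not\subset E_i$.

Hence there is a point $(z_0,w_0)\in C$ whose plaque leaves $C$. Take a ball
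$B$ about $z_0$ with $B\times\{w_0\}\subset C$. The domain
$V_1:=B\times\Delta^{n-r}$ meets both $C$ and $V\setminus C$, and the function
$$(z,w)\mapsto h(z,w_0)$$
is holomorphic on it. This function equals $h$ near $(z_0,w_0)$, hence on the
component $C_1$ of $C\cap V_1$ through that point. Shrink to $(V_1,C_1)$.
\end{proof}

\begin{Prop}\label{ext}
Under the hypotheses of Theorem~{\rm\ref{main}}, every patch can be shrunk so
that $f|_C$ extends to an injective holomorphic map on $V$.
\end{Prop}

\begin{proof}
Arrange (\ref{f}) and consider the maximal distributions $E_j\ne E_i$.
None of them is contained in $E_i$, and by $(*)$ their intersection is zero.
By Corollary~\ref{max} they correspond under $df$ to distributions
$\ker dg'_{k(j)}$, whose intersection is then also zero. So we can select $n$
components of the maps $g'_{k(j)}$ forming a map $\gamma\colon U'\to\C^n$
with $\det d\gamma\not\equiv0$. The differential of each component of
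$\gamma\circ f$ vanishes on one of our $E_j$. After $n$ applications of
Lemma~\ref{slide} we have a holomorphic map $H\colon V\to\C^n$ with
$$H=\gamma\circ f\quad\text{on }C.$$

It remains to invert $\gamma$. As $f$ is biholomorphic, the function
$u:=(\det dH)\cdot((\det d\gamma)\circ f)$ is not identically zero on $C$.
Choose $p_m\to x\in bC$ for this $u$ by Lemma~\ref{rado}, and pass to a
subsequence with $f(p_m)\to x'\in\ov{D'}$. Then
$$H(x)=\gamma(x'),\qquad \det dH(x)\ne0,\qquad \det d\gamma(x')\ne0 .$$
Let $W'$ be an open neighborhood of $x'$ on which $\gamma$ is injective.
The map $F:=(\gamma|_{W'})^{-1}\circ H$ is defined, holomorphic and injective
on a small ball $V_1\subset V$ about $x$. Fix $m$ with $p_m\in V_1$ and
$f(p_m)\in W'$. Then $F=f$ near $p_m$, hence on the component $C_1$ of
$C\cap V_1$ through $p_m$. Shrink to $(V_1,C_1)$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

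\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
Let $S$ be the union of the edges of all patches $(V,C)$ for which $f|_C$ has
an injective holomorphic extension to $V$. Every small ball about a boundary
point gives a patch, so $S$ is dense by Proposition~\ref{ext}.
Let $x$ lie in such an edge $bC$. If $D$ is locally connected at $x$, then $x$
has a neighborhood $W\subset V$ with $D\cap W$ connected. This set meets $C$
and therefore lies in $C$, so the extension agrees with $f$ on all of
$D\cap W$.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{cor}}]
If $P$ and $Q$ are nonzero proper subspaces satisfying (\ref{gp}), then
$P\cap Q$ has smaller dimension than either. Hence every nonzero $E_i$ is
maximal. Intersecting them one at a time, we see also that any $n$ different
ones have zero intersection. Since there are at least $n+1$, condition $(*)$
follows.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{ap}}]
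An analytic polyhedron is of polyhedral type, with $D_i=\Delta$: at an
interior point of $\ov D$ all $|g_i|<1$ by the maximum principle, so the point
lies in $D$. All the $E_i$ have codimension one and are therefore maximal.
Thus the hypothesis gives $(*)$ for $D$, and Corollary~\ref{max} gives it for
$D'$. The situation is now symmetric in $f$ and $f^{-1}$.

Let $S$ and $S'$ be the sets of boundary points to which $f$ and $f^{-1}$
extend biholomorphically. We claim that {\em the edge of every patch of $D$
meets $S$}. Shrink the patch as in Proposition~\ref{ext} and
Lemma~\ref{face}. Then $|g_i|=1$ and $dg_i\ne0$ on $bC$, so we can shrink once
more to make $V\cap\{|g_i|<1\}$ connected. This set contains $D\cap V$ and
misses $bC$, so it equals $C$. Hence $C=D\cap V$ and $bC\subset S$, proving
the claim. In particular $S$ is dense. The same holds for $S'$.

Next we glue the local extensions. For $x\in S$ choose an extension $F_x$ on a
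ball $B(x,3r_x)$. If $B(x,r_x)$ meets $B(y,r_y)$ and $r_y\le r_x$, then
$B(y,r_y)\subset B(x,3r_x)$. Both $F_x$ and $F_y$ equal $f$ on
$D\cap B(y,r_y)$, so they agree on $B(y,r_y)$. Thus $f$ extends to a
holomorphic map $F$ on $O:=D\cup\bigcup_{x\in S}B(x,r_x)$. Likewise $f^{-1}$
extends to a holomorphic map $F'$ on an open set $O'\supset D'\cup S'$.

Let $\Omega$ be the component of $F^{-1}(O')$ containing $D$, and $\Omega'$
the component of $(F')^{-1}(O)$ containing $D'$. By the identity theorem
$F'\circ F$ is the identity on $\Omega$. So the connected set
$F(\Omega)\supset D'$ lies in $\Omega'$. By symmetry,
$F\colon\Omega\to\Omega'$ is biholomorphic with inverse $F'$.

Finally, let $V$ be a small ball about a point of $S$, so that $F$ is
injective on $V$ and $F(V)\subset U'$. Let $C$ be a component of $D\cap V$.
Since $f$ is proper, $F(bC)\subset\partial D'$. Hence $(F(V),f(C))$ is a patch
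of $D'$ with edge $F(bC)$. By the claim there is $y\in bC$ with
$F(y)\in S'\subset O'$. As $y\in\ov D$, it belongs to $\Omega$.
Therefore $\Omega\cap\partial D$ is dense in $\partial D$, and by symmetry
$\Omega'\cap\partial D'$ is dense in $\partial D'$.
\end{proof}

\end{document}
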